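# Fat shellable spheres from Fibonacci numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinman proved that there are shellable, dual shellable, strongly regular CW 3-spheres with $f$-vector $(\Theta(n),\Theta(n\alpha(n)),\Theta(n\alpha(n)),\Theta(n))$, where $\alpha$ is the inverse Ackermann function. We give a short proof. On the vertices $1,\dots,n$ we build a 3-ball whose facets have the vertex sets $\{v,\,v-1,\,v-2,\,v-3,\,v-5,\,v-8,\dots\}$, and we cone over its boundary. The same proof improves $\alpha(n)$ to $\log n$.

## 1. Introduction

The *fatness* of a 4-polytope or 3-sphere with $f$-vector $(f_0,f_1,f_2,f_3)$ is $(f_1+f_2-20)/(f_0+f_3-10)$. Eppstein, Kuperberg and Ziegler [3] asked whether the fatness of 4-polytopes is bounded. To my knowledge, the best previous results are the following.

- Ziegler [11] constructed 4-polytopes with fatness arbitrarily close to 9.
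- Eppstein, Kuperberg and Ziegler [3] constructed strongly regular CW 3-spheres with $n$ vertices and fatness $\Omega(n^{1/12})$. These are not known to be shellable, whereas the boundary of a polytope is always shellable and dual shellable.
- Hinman [6, §4.5], answering a question of Ziegler, constructed shellable, dual shellable, strongly regular CW 3-spheres with $f$-vector $(\Theta(n),\Theta(n\alpha(n)),\Theta(n\alpha(n)),\Theta(n))$ for arbitrarily large $n$.

Hinman's proof is the only previous proof of his theorem that I know. It uses a double recursion modelled on Davenport–Schinzel sequences, with a five-step gluing procedure, six inductive invariants, and estimates for several recursively defined functions. We replace it with one explicit family.

Throughout, $a_0=a_1=1$ and $a_{j+1}=a_j+a_{j-1}$, so that
$$a_1,a_2,a_3,a_4,a_5,\ldots=1,2,3,5,8,\ldots$$

**Theorem 1.** *For all integers $k\ge3$ and $n>a_k$, there is a shellable, dual shellable, strongly regular CW 3-sphere with $f$-vector*
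$$(n+1,\ \ e,\ \ e+2n-8,\ \ 3n-7),\qquad\text{where } e=(k+1)n-a_{k+2}+2.$$

Since $2<a_{k+2}<3a_k<3n$, we have $(k-2)n<e<(k+1)n$. So the $f$-vector is $(\Theta(n),\Theta(kn),\Theta(kn),\Theta(n))$, with absolute constants.

As in [6], let $\alpha(n)=\min\{s:A(s,s)\ge n\}$, where $A(1,t)=2t$, $A(s,1)=2$, and $A(s,t)=A(s-1,A(s,t-1))$ for $s,t>1$.

**Corollary 2.** *For every $n\ge5$ there are shellable, dual shellable, strongly regular CW 3-spheres with $f$-vectors*

1. $(\Theta(n),\Theta(n\alpha(n)),\Theta(n\alpha(n)),\Theta(n))$, *and*
2. $(\Theta(n),\Theta(n\log n),\Theta(n\log n),\Theta(n))$.

*Proof.* For part 1, take $k=\alpha(n)$. Then $k\ge3$, since $A(1,1)<A(2,2)=4<n$. Induction on $s$ gives $A(s,t)\ge2^t$ for $s\ge2$, so $n>A(k-1,k-1)\ge2^{k-1}\ge a_k$. For part 2, take the largest $k$ with $a_k<n$. ∎

**What is new.** The construction and its proof are new. Part 1 of the corollary is Hinman's theorem, now for every $n\geq 5$. Part 2 raises the fatness from $\Theta(\alpha(n))$ to $\Theta(\log n)$. We make no claim about whether these spheres are polytopal.

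**Sources of ideas.** Building a ball with all vertices on its boundary and then coning is also the plan of [6]. Our pattern of tetrahedra was suggested by the layered triangulations associated with continued fractions; see Floyd and Hatcher [4] and Guéritaud [5]. No result of these three papers is used.

## 2. Definitions and standard facts

A CW complex is *regular* if its closed cells, called *faces*, are embedded balls. It is *strongly regular* if, in addition, any two faces intersect in a face, possibly the empty one.

Let $X$ be a strongly regular CW $d$-sphere with $d\le3$. The *vertex figure* $X/v$ is the strongly regular $(d-1)$-sphere whose faces correspond to the faces of $X$ containing $v$. We identify its vertices with the neighbours of $v$.

We use the same notions of shelling as [6], due to Björner and Wachs [1]. For $d=0$, every order is a shelling and a dual shelling. For $d>0$, an order of the facets is a *shelling* if every facet $F$ satisfies:

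- **(S1)** Unless $F$ is first, it meets the union of the earlier facets in a nonempty union of $(d-1)$-faces.
- **(S2)** $\partial F$ has a shelling that begins with these $(d-1)$-faces.

Condition (S2) is automatic when $F$ is a simplex. An order of the vertices is a *dual shelling* if every vertex $v$ satisfies:

- **(D1)** Unless $v$ is first, it has an earlier neighbour. Every face containing $v$ and an earlier vertex contains an edge from $v$ to an earlier vertex.
- **(D2)** $X/v$ has a dual shelling that begins with the earlier neighbours of $v$.

Condition (D1) spells out the requirement in [6] that the open stars of the earlier vertices meet $X/v$ in a nonempty union of open vertex stars.

Besides Euler's formula and the Jordan curve theorem, we use two classical facts. All balls below are piecewise linear.

- **(A)** If two 3-balls intersect in a disc lying in both boundaries, their union is a 3-ball. A 3-ball together with a cone over its boundary is a 3-sphere [8, Chapters 2–3].
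- **(B)** Every triangulated 2-sphere is shellable and dual shellable. Indeed, it is isomorphic to the boundary of a 3-polytope by Steinitz's theorem [10, Lecture 4], and the boundaries of this polytope and its polar are shellable [2].

## 3. The construction

Fix $k\ge3$ and $n>a_k$. All simplicial complexes below are subcomplexes of the simplex on $\{1,\dots,n,\infty\}$, and $v*K$ denotes the cone over $K$ with apex $v$.

For an integer $v$, write $v_j=v-a_j$. Note that $v_0=v_1=v-1$. The Fibonacci recurrence gives the key identity:
$$\text{if } u=v_j \text{ and } j\ge1,\quad\text{then}\quad (v_j,\ v_{j+1},\ v_{j+2})=(u,\ u_{j-1},\ u_{j+1}).\tag{1}$$

For $4\le v\le n$, let $m=m(v)\ge3$ be the largest $j\le k$ with $v_j\ge1$. Let $D_v$ be the strip of triangles
$$\{v_j,v_{j+1},v_{j+2}\},\qquad 1\le j\le m-2.$$
This is a disc whose boundary cycle passes through all its vertices $v_1,\dots,v_m$. Its boundary edges are $\{v_{m-1},v_m\}$ and the edges $\{v_{j-1},v_{j+1}\}$ for $1\le j<m$. Put
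$$F_v=v*D_v,\qquad B_v=F_4\cup\dots\cup F_v,\qquad B=B_n.$$

Each $F_v$ is a 3-ball with all its vertices and edges on its boundary. That boundary consists of $D_v$ and the triangles of $v*\partial D_v$, which we call *side triangles*. In particular,
$$\{v,v_{j-1},v_{j+1}\}\text{ is a side triangle of }F_v\text{ for }1\le j<m(v).\tag{2}$$

For example, when $k\ge5$ the construction begins as follows.

| $v$ | triangles of $D_v$ | side triangles of $F_v$ |
|---|---|---|
| 4 | 321 | 432, 431, 421 |
| 5 | 432 | 543, 542, 532 |
| 6 | 543, 431 | 654, 653, 641, 631 |
| 7 | 654, 542 | 765, 764, 752, 742 |
| 8 | 765, 653 | 876, 875, 863, 853 |
| 9 | 876, 764, 641 | 987, 986, 974, 961, 941 |

**Lemma 3.** *Each $B_v$ is a 3-ball. For $v\ge5$ we have $F_v\cap B_{v-1}=D_v\subseteq\partial B_{v-1}$.*

*Proof.* We use induction, starting from the tetrahedron $B_4$. Let $v\ge5$, let $\sigma=\{v_j,v_{j+1},v_{j+2}\}$ be a triangle of $D_v$, and let $u=v_j$ be its largest vertex.

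The difference $\max\sigma-\min\sigma=a_{j+1}$ determines $j$, so $\sigma$ determines $v=u+a_j$. Thus $\sigma$ lies in no other strip $D_w$. In particular it is not the triangle $\{1,2,3\}$ of $D_4$, so $u\ge4$.

Every triangle of $F_w$ outside $D_w$ has largest vertex $w$. So among $F_4,\dots,F_{v-1}$, only $F_u$ can contain $\sigma$. By (1), $\sigma=\{u,u_{j-1},u_{j+1}\}$. Since $j+1\le k$ and $u_{j+1}\ge1$, we have $j<m(u)$, and $\sigma$ is a side triangle of $F_u$ by (2). Hence $\sigma$ lies in exactly one tetrahedron of $B_{v-1}$.

This proves $D_v\subseteq\partial B_{v-1}$. As $v\notin B_{v-1}$, we get $F_v\cap B_{v-1}=D_v$, and $B_v$ is a ball by (A). ∎

It follows that
$$\partial B_v\text{ arises from }\partial B_{v-1}\text{ by replacing }D_v\text{ with }v*\partial D_v.\tag{3}$$
No strip has an interior vertex, so all of $1,\dots,n$ lie on $\partial B$. The edges added in passing from $B_{v-1}$ to $B_v$ join $v$ to $v_1,\dots,v_m$. Therefore
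$$\text{the edges of }B\text{ are the pairs in }\{1,\dots,n\}\text{ with difference in }\{a_1,\dots,a_k\}.\tag{4}$$

By (A), $B\cup(\infty*\partial B)$ is a triangulated 3-sphere. Let $S$ be the regular CW 3-sphere obtained from it by regarding each $F_v$ as a single 3-cell. The facets of $S$ are $F_4,\dots,F_n$ and the tetrahedra $\infty*\sigma$, where $\sigma$ is a triangle of $\partial B$. Its other faces are the simplices in the boundaries of these facets. We show that $S$ satisfies Theorem 1.

## 4. Proof of Theorem 1

### 4.1. Face numbers

Clearly $f_0=n+1$. The triangulated 2-sphere $\partial B$ has $n$ vertices, hence $2n-4$ triangles. So $f_3=(n-3)+(2n-4)=3n-7$. There are $n$ edges at $\infty$, so (4) gives
$$f_1=n+\sum_{j=1}^k(n-a_j)=(k+1)n-a_{k+2}+2=e.$$
Euler's formula gives $f_2=f_1+f_3-f_0=e+2n-8$.

### 4.2. Strong regularity

Distinct facets meet only in their boundaries, and all faces other than facets are simplices. So it suffices to show that any two distinct facets intersect in a simplex, possibly empty.

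First consider $F_u$ and $F_v$ with $u<v$. A common vertex has the form $v_i=u-y$, with $i\ge1$ and $y\in\{0,a_1,\dots,a_{i-1}\}$. Thus $v-u=a_i-y$. If $y$ is $0$, $a_{i-2}$ or $a_{i-1}$, then $v-u$ is $a_i$, $a_{i-1}$ or $a_{i-2}$, respectively. Otherwise $0<y<a_{i-2}$, and then $a_{i-1}<v-u<a_i$. This leaves two cases.

- *$v-u$ is not a Fibonacci number.* Then $a_{i-1}<v-u<a_i$, which determines $i$. So there is at most one common vertex.
- *$v-u=a_j$ with $j\ge1$.* Then $i\in\{j,j+1,j+2\}$. By (1), all common vertices lie in
$$\{v_j,v_{j+1},v_{j+2}\}=\{u,u_{j-1},u_{j+1}\}.$$
The left side shows that the vertices of $F_v$ in this set span a simplex of $F_v$. The right side shows the same for $F_u$. So the common vertices span a simplex of both, and this simplex is $F_u\cap F_v$.

Now let $\sigma$ be a triangle of $\partial B$, say $\sigma\subseteq F_u$. Then $(\infty*\sigma)\cap F_v=\sigma\cap(F_u\cap F_v)$. This is $\sigma$ if $u=v$, and otherwise it is an intersection of two simplices, hence a simplex. Finally, two tetrahedra at $\infty$ intersect in a simplex. So $S$ is strongly regular.

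### 4.3. Shellability

By (B), choose a shelling $\sigma_1,\dots,\sigma_{2n-4}$ of $\partial B$. We claim that
$$F_4,\ \dots,\ F_n,\ \ \infty*\sigma_1,\ \dots,\ \infty*\sigma_{2n-4}$$
is a shelling of $S$.

For $v\ge5$, the facet $F_v$ meets the earlier facets in $D_v$, by Lemma 3. For every $v\ge4$, we can shell $\partial F_v$ by listing the triangles of $D_v$ in order along the strip, and then the side triangles in cyclic order. So (S1) and (S2) hold for $F_v$.

The tetrahedron $\infty*\sigma_i$ meets the earlier facets in $\sigma_i$ together with the cones over the edges that make up $\sigma_i\cap(\sigma_1\cup\dots\cup\sigma_{i-1})$. This gives (S1), and (S2) is automatic.

### 4.4. Dual shellability

The following lemma is a special case of a familiar property of $st$-orderings of plane graphs [7, 9]. We include the proof.

**Lemma 4.** *In a strongly regular CW 2-sphere $\Sigma$, the order of the vertices along a Hamiltonian path is a dual shelling.*

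*Proof.* Fix a vertex $x$. If it is not first, its predecessor is an earlier neighbour. Suppose a 2-face $Q$ contains $x$ and an earlier vertex $y$, but both neighbours $p,q$ of $x$ on $\partial Q$ are later than $x$. Then $x,p,y,q$ occur in this cyclic order on $\partial Q$. The subpaths from $y$ to $x$ and from $p$ to $q$ are disjoint and avoid the interior of $Q$, contradicting the Jordan curve theorem. This proves (D1).

Suppose $x$ has neighbours $y,p,y',q$ in this cyclic order, with $y,y'$ earlier and $p,q$ later than $x$. The subpath from $y$ to $y'$ and the edges $xy,xy'$ form a cycle separating $p$ from $q$. But the subpath from $p$ to $q$ avoids this cycle, a contradiction. So the earlier neighbours of $x$ are consecutive on the cycle $\Sigma/x$. Going once around $\Sigma/x$, starting with them, gives a dual shelling of it. This proves (D2). ∎

We claim that $1,2,\dots,n,\infty$ is a dual shelling of $S$.

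Consecutive vertices in this order are adjacent. Moreover, the vertices of any face, in increasing order, form a path in that face. This is clear for simplices, and for $F_v$ the path is $v_m,\dots,v_1,v$. So (D1) holds.

Condition (D2) holds at $\infty$ by (B), because $S/\infty\cong\partial B$ and all neighbours of $\infty$ are earlier.

Now let $v\le n$. By Lemma 4, it suffices to find a Hamiltonian path of $S/v$ that visits the earlier neighbours of $v$ first. Two neighbours $x,y$ are adjacent in $S/v$ exactly when $\{v,x,y\}$ is a 2-face of $S$. We use the following observation:
$$\{x,\ x+a_j,\ x+a_{j+1}\}\text{ is a 2-face of }S\text{ if it lies in }\{1,\dots,n\}\text{ and }1\le j<k.\tag{5}$$
Indeed, this set is $\{u,u_{j-1},u_{j+1}\}$ for $u=x+a_{j+1}$. It is the triangle of $D_4$ if $u=3$, and a side triangle of $F_u$ by (2) otherwise.

By (4), the later neighbours of $v$ are $v+a_1,\dots,v+a_r$ and $\infty$, for some $0\le r\le k$. Here $r=0$ only if $v=n$. The path has three parts.

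1. *Visit all earlier neighbours, ending at $v-1$.* For $v\ge4$, follow the cycle $\partial D_v$, whose edges give side triangles of $F_v$. For $v=3$, use the face $\{1,2,3\}$. For $v=2$ this part is a single vertex, and for $v=1$ it is empty.
2. *Continue through $v+a_1,\dots,v+a_r$.* The step from $v-1$ to $v+1$ is (5) with $x=v-1$ and $j=1$. The other steps are (5) with $x=v$.
3. *End at $\infty$.* Let $w$ be the last vertex visited so far. We need the edge $vw$ to lie in $\partial B$. Put $z=\max(v,w)$. Then $z\ge4$, since $1,2,3$ are adjacent to $4$. The edge $vw$ lies in $z*\partial D_z\subseteq\partial B_z$. No later strip contains $v$, because $v$ has no neighbour in $B$ larger than $z$. By (3), the edge stays on the boundary.

So (D2) holds at every vertex, and $S$ is dual shellable. This completes the proof of Theorem 1. ∎
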